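\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathds{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\deff}{d_{\rm eff}}

\begin{document}
\title{Provably optimal quantum reservoirs with a linear number of gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum reservoir is chosen before the data are seen, so its design calls for a criterion that does not depend on the task. Existing criteria, such as majorization, rest on numerical evidence. In this Letter, we determine the best worst-case performance of an $n$-qubit reservoir whose $3n$ local Pauli readouts are fed to ridge regression. For data of effective dimension $3n\gamma^2$, with $\gamma<1$, the regularized error exceeds that of regression on all $4^n-1$ Pauli operators by a factor that tends to $(1-\gamma)^{-2}$ for the best reservoirs. We give a fourth-moment criterion that guarantees this optimum, and meet it with $O(n)$ CNOT, H and T gates in depth $O(\log n)$. Neither order can be lowered. We also show that a reservoir can pass the majorization test exactly and still be exponentially far from optimal.
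\end{abstract}

\maketitle

\textit{Introduction.--}
Every gate on a noisy intermediate-scale quantum (NISQ) device adds error \cite{Preskill}, which favors algorithms with short circuits that need no training. Quantum reservoir computing (QRC) is one of them \cite{Fujii}. A fixed random circuit, the quantum reservoir (QR), acts on the input state, a few local observables are measured, and only a classical linear model is fitted. For static inputs the scheme is also called a quantum extreme learning machine \cite{Innocenti}. It has been used to predict molecular excitation energies from ground states \cite{Kawai}.

Domingo, Carlo and Borondo \cite{DCB} asked which QR is optimal and how many gates it needs. They ranked seven gate families by the majorization indicator of Ref.~\cite{Vallejos} and found, in simulations with 8 and 10 qubits, that the ranking predicts the error. Random circuits from G3 $=\{$CNOT, H, T$\}$ did best. Their error saturated at 200--250 gates, whereas a compiled Ising reservoir took more than $10^4$. Later numerical studies related performance to Krylov complexity \cite{Krylov,Cindrak} and to magic and entanglement \cite{Ivaki}. Analytical work has treated the concentration of the readouts \cite{Xiong}, their Gaussian limit for Haar-random circuits \cite{GP}, the optimization of the measured operators \cite{Gross}, and the risk curve of a given feature map \cite{Meyer,LoMonaco}. To our knowledge, none of this work proves that a reservoir is optimal among all reservoirs, or determines the number of gates that optimality requires.

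In this Letter, we settle both questions for large $n$, in the learning model of Ref.~\cite{DCB} and for the worst case over data. We find the optimal error ratio, including its constant, and give a criterion under which it is attained. We then show that $\Theta(n)$ gates from G3, in depth $\Theta(\log n)$, are necessary and sufficient. The other six families and the Ising model have an unbounded ratio, and the majorization criterion is not sufficient. All results are analytical. The proofs are in the Supplemental Material (SM) below.

\textit{Method.--}
Let $d=2^n$, $D=d^2-1$ and $m=3n$. We write $\cH_n$ for the $D$-dimensional real space of traceless Hermitian operators, with $\langle A,A'\rangle=\Tr AA'$. The training set consists of any states $\rho_1,\dots,\rho_N$ with real labels $y_i$. A reservoir $U$, drawn independently of the data, produces the features $x_a(\rho)=\Tr(P_aU\rho U^\dagger)$, where $P_1,\dots,P_m$ are the single-qubit Pauli operators. As in Ref.~\cite{DCB}, training minimizes the regularized mean squared error,
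\begin{equation}
L_U(y)=\min_w\ \frac1N\sum_{i}\left[w\cdot x(\rho_i)-y_i\right]^2+\alpha\|w\|^2 .
\label{eq:LU}
\end{equation}

Our benchmark is the same regression with access to all $D$ nonidentity Pauli strings. Its penalty is $\alpha D/m$, which spreads the same total weight over $D$ features. Equivalently,
\begin{equation}
L_*(y)=\min_{W\in\cH_n}\frac1N\sum_{i}\left[\Tr W\rho_i-y_i\right]^2+\lambda\|W\|^2 ,
\end{equation}
with $\lambda=\alpha D/(md)$. We score a reservoir by its worst ratio over all labels,
\begin{equation}
\kappa(U)=\max_{y\neq0}\ L_U(y)/L_*(y).
\end{equation}
The difficulty of a training set is measured by its effective dimension \cite{Bach,Avron},
\begin{equation}
\deff=\sum_j\frac{\sigma_j}{\sigma_j+\lambda},
\end{equation}
where the $\sigma_j$ are the eigenvalues of the $N\times N$ matrix with entries $(\Tr\rho_i\rho_{i'}-1/d)/N$.

Reference \cite{DCB} observed that good circuits fill the Pauli space uniformly. Our criterion makes this idea quantitative, and applies it to the evolved readouts. For a random unitary $V$ on $q$ qubits and a Pauli string $P\neq\id$, set
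\begin{equation}
g_P=\sqrt{(4^q-1)/2^q}\;V^\dagger PV\in\cH_q .
\end{equation}
We call $V$ \emph{$\varepsilon$-Gaussian} if every moment
\begin{equation}
\E\prod_{i=1}^{t}\langle g_{Q_i},A_i\rangle,\qquad t=2,4,
\label{eq:crit}
\end{equation}
with Pauli strings $Q_i\ne\id$ and unit vectors $A_i\in\cH_q$, is within $\varepsilon$ of its value for independent standard Gaussian vectors $g_P$.

Now split the register into blocks of between $b$ and $2b$ qubits, where $b=\lceil n^{1/8}\rceil$. A reservoir meets the \emph{fourth-moment criterion} if it is distributed as
\begin{equation}
U=(V_1\otimes\dots\otimes V_p)\,V_0 ,
\label{eq:two}
\end{equation}
where $V_0$ acts on all qubits, $V_j$ acts on block $j$, and the factors are independent and $\varepsilon$-Gaussian with negligible $\varepsilon$. Here \emph{negligible} means smaller than every inverse power of $n$. The first layer gives each block a faithful image of the data. The second makes the readouts of different blocks conditionally independent. A similar division of labor underlies the fast Johnson--Lindenstrauss transform \cite{AC}.

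\textit{Results.--}
Our main result is that this criterion selects optimal reservoirs.

\begin{theorem}\label{th:1}
Fix $0<\gamma<1$.

(a) Let $U$ meet the fourth-moment criterion. For every training set and $\alpha>0$ with $\deff\le\gamma^2m$, with probability $1-O(n^{-1/32})$,
\begin{equation}
\kappa(U)\le(1-\gamma)^{-2}+O(n^{-1/32}).
\end{equation}
The bounds are uniform in $N$, the states and $\alpha$.

(b) For every reservoir ensemble, of any gate count, there are a training set of pure states and an $\alpha>0$ with $\deff\le\gamma^2m$ such that $\kappa(U)\ge(1-\gamma)^{-2}-o(1)$ with probability $1-o(1)$.
\end{theorem}

When $\deff=o(n)$, the $3n$ readouts are therefore asymptotically as good as the complete Pauli basis, for all labels at once. When $\deff>\gamma^2m$, part (a) still bounds $L_U$, because $L_U$ increases with $\alpha$ and we may raise $\alpha$ until the hypothesis holds.

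The constant $(1-\gamma)^2$ is the Bai--Yin edge of random matrix theory \cite{BaiYin}. Its usual proofs need independent samples, whereas all our features come from one unitary. We obtain it by extending the barrier method \cite{BSS,SV,CT} to blocks of dependent vectors with an arbitrary covariance.

The molecular task of Ref.~\cite{DCB} asks for extrapolation, and the guarantee carries over to unseen states. Let $r_i=\rho_i-\id/d$, and let $\Sigma=N^{-1}\sum_i r_i\langle r_i,\cdot\rangle$ be their second-moment operator on $\cH_n$.

\begin{corollary}\label{co:1}
Suppose that $y_i=\Tr W\rho_i+e_i$, where $W\in\cH_n$ and $N^{-1}\sum_ie_i^2+\lambda\|W\|^2\le\zeta^2$. Fix any further state $\rho$, and put $r=\rho-\id/d$ and $\chi=\langle r,(\Sigma+\lambda)^{-1}r\rangle$. Every predictor of $\Tr W\rho$, even one that knows all the states exactly, has error at least $\zeta\sqrt\chi$ for some such $(W,e)$. In the setting of Theorem \ref{th:1}(a), with probability $1-o(1)$, the trained reservoir has error at most
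\begin{equation}
\left[1+(1-\gamma)^{-1}+o(1)\right]\zeta\sqrt\chi
\end{equation}
for all such $(W,e)$.
\end{corollary}

We next count gates, allowing a CNOT between any two qubits.

\begin{theorem}\label{th:2}
(a) Haar-random unitaries meet the fourth-moment criterion. So does an ensemble of G3 circuits with $O(n)$ gates, depth $O(\log n)$ and no ancillas.

(b) Let $c<\infty$, and suppose that an ensemble of G3 circuits has $\kappa\le c$ with probability at least $1/2$ for every training set and $\alpha$ with $\deff\le1$. Then it contains a circuit with at least $2n-\log_2n-3$ T gates, and a circuit of depth at least $\log_2n-o(1)$.
\end{theorem}

The circuits in part (a) are approximate unitary 4-designs built from alternating diagonal and Hadamard layers \cite{Nakata}. Du, Cheng and Ma \cite{Du} implemented such layers without ancillas, using linear-size codes and borrowed qubits. Ours is a variant of their construction that stays exactly within G3 and needs no nonlinear hashing. A linear T count is also known to be optimal for relative-error designs \cite{Liu}. Part (b) assumes no design property: it follows from the learning guarantee alone.

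Long random G3 circuits converge in law to the Haar measure, up to a phase \cite{Kawada}. Since $\kappa$ is continuous in $U$, they too become optimal, in agreement with the plateau seen in Ref.~\cite{DCB}. The remaining families of that work behave differently. They are the Clifford families G1 and G2, the matchgates, and three families of diagonal circuits.

\begin{proposition}\label{pr:1}
Let $n\ge2$.

(a) For any ensemble of Clifford circuits, matchgate circuits, diagonal circuits or transverse-field Ising evolutions, there is a training set of two states on which $\kappa\to\infty$ as $\alpha\to0$, with probability at least $1-m/D$.

(b) There is an ensemble whose Lorenz curves are distributed exactly as those of a Haar-random unitary, for every input state, but which has $\kappa=\Omega(2^n/n^3)$ with probability $1-o(1)$ for a training set of two states and a suitable $\alpha$.
\end{proposition}

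A Lorenz curve lists the partial sums of the sorted output probabilities, and the majorization indicator is computed from these curves. The ensemble in part (b) thus has a perfect majorization score. Yet on the same two states, where $\deff<1$, Theorem \ref{th:1} gives $\kappa\le1+o(1)$ for a Haar-random reservoir. The indicator misses the difference because sorting discards the labels and phases of the basis states, on which the local readouts depend.

Finally, the penalty has a physical meaning. For the reservoirs of Theorem \ref{th:2}(a), the objective in Eq.~\eqref{eq:LU} with $\alpha=1/N_{\rm sh}$ equals, up to a factor $1+o(1)$, the expected squared error with $N_{\rm sh}$ shots per measurement setting (see the SM, and Ref.~\cite{Meyer} for shot noise as a regularizer). Since $\lambda\simeq\alpha2^n/(3n)$, a small $L_*$ requires exponentially many shots. This is the known concentration of the readouts \cite{Xiong}. No reservoir escapes it on all data, because on a Haar-random input every feature has variance $1/(d+1)$, whatever $U$ is.

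\textit{Conclusions.--}
We have replaced an empirical rule for choosing quantum reservoirs with a criterion that is proved to attain the best worst-case error ratio, $(1-\gamma)^{-2}$. The criterion can be met with the smallest possible order of gates and depth. These results confirm the preference for G3 found in Ref.~\cite{DCB}, and show that majorization alone cannot justify it.

The upper bounds are asymptotic and their constants are large, so they do not give a shorter circuit or a smaller error for the 8- and 10-qubit molecules of Ref.~\cite{DCB}. They also concern noiseless gates, and optimality is meant over all data. A reservoir tailored to a known class of states may need far fewer shots. Whether unstructured G3 circuits reach the optimum with $O(n\log n)$ gates is left open.

\onecolumngrid
\bigskip
\begin{center}\textbf{\large Supplemental Material}\end{center}
\setcounter{equation}{0}
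\renewcommand{\theequation}{S\arabic{equation}}

We use $\Tr$ for operators on qubits and $\tr$ for real linear maps. For the latter, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. A scalar added to a matrix stands for a multiple of the identity.

\section*{I. The error ratio and a moment lemma}

Define $\Phi:\cH_n\to\mathbb R^N$ by $(\Phi W)_i=\langle r_i,W\rangle/\sqrt N$, so that $\Sigma=\Phi^*\Phi$. Absorb a factor $1/\sqrt N$ into $y$. Put
\[
g_a=\sqrt{D/d}\;U^\dagger P_aU,\qquad C=\frac1m\sum_{a}g_a\langle g_a,\cdot\rangle .
\]
Solving the two ridge problems gives
\begin{equation}
L_U=\lambda\,y^T(\Phi C\Phi^*+\lambda)^{-1}y,\qquad L_*=\lambda\,y^T(\Phi\Phi^*+\lambda)^{-1}y .
\end{equation}
Let $B=(\Phi\Phi^*+\lambda)^{-1/2}\Phi$, $\Theta=BB^*$ and $z_a=Bg_a$. Then $0\preceq\Theta\preceq1$, $\tr\Theta=\deff$, and
\begin{equation}
\frac1\kappa=\min_{v\ne0}\frac{v^T(\Phi C\Phi^*+\lambda)v}{v^T(\Phi\Phi^*+\lambda)v}
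=\lambda_{\min}\Big(1-\Theta+\frac1m\sum_az_az_a^T\Big).
\label{eq:kappa}
\end{equation}

\begin{lemma}\label{le:1}
Let $V$ be $\varepsilon$-Gaussian on $q$ qubits. Let $R$ be a fixed linear map from $\cH_q$ to a Euclidean space, $M=R^*R$ and $\tau=\tr M$. Let $F$ be the matrix with columns $Rg_P$, for $k$ distinct Pauli strings $P\ne\id$. Then
\begin{align}
\E\|F^TF-\tau\|_F^2&\le k^2(2\tr M^2+3\varepsilon\tau^2),\label{eq:m1}\\
\E\big(\|F\|_F^2/k-\tau\big)^2&\le(2/k+3\varepsilon)\tau^2,\label{eq:m2}\\
\E\|FF^T/k-RR^*\|_F^2&\le(2/k+3\varepsilon)\tau^2.\label{eq:m3}
\end{align}
\end{lemma}

\begin{proof}
Write $G_{PQ}=\langle g_P,Mg_Q\rangle$ and expand $M$ in its eigenvectors. By Eq.~\eqref{eq:crit} and Wick's formula, $|\E G_{PP}-\tau|\le\varepsilon\tau$. For $P\ne Q$, up to errors of at most $\varepsilon\tau^2$,
\[
\E G_{PP}^2=\tau^2+2\tr M^2,\qquad \E G_{PP}G_{QQ}=\tau^2,\qquad \E G_{PQ}^2=\tr M^2 .
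\]
Hence each entry of $F^TF-\tau$ has mean square at most $2\tr M^2+3\varepsilon\tau^2$, and the product of two different diagonal entries has mean at most $3\varepsilon\tau^2$. With $\tr M^2\le\tau^2$, this gives Eqs.~\eqref{eq:m1} and \eqref{eq:m2}. The left side of Eq.~\eqref{eq:m3} equals
\[
\frac1{k^2}\sum_{P,Q}\E G_{PQ}^2-\frac2k\sum_P\E\langle g_P,M^2g_P\rangle+\tr M^2
\le\frac{\tau^2+\tr M^2}{k}+\varepsilon\tau^2+2\varepsilon\tr M^2 .\qedhere
\]
\end{proof}

\section*{II. Proof of Theorem \ref{th:1}(a)}

We take $n$ large. Implied constants depend only on $\gamma$. Put $s=\gamma(1-\gamma)$ and $\theta=n^{-1/32}$. If $\|\Theta\|\le s$, then Eq.~\eqref{eq:kappa} gives $1/\kappa\ge1-s\ge(1-\gamma)^2$. So assume $\|\Theta\|>s$. We shall show that, with probability $1-O(\theta)$,
\begin{equation}
\frac1m\sum_az_az_a^T\succeq\ell\,\Theta-s\quad\text{for some }\ell\text{ with }1-\gamma-O(\theta)\le\ell\le1 .
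\label{eq:goal}
\end{equation}
This suffices, since it gives $1/\kappa\ge1-s-(1-\ell)=(1-\gamma)^2-O(\theta)$.

\medskip\noindent\emph{Step 1: the first layer.}
Let block $j$ have $b_j$ qubits, and put $D_j=4^{b_j}-1$. The operators $2^{-b_j/2}Q$, for Pauli strings $Q\ne\id$ on this block, form an orthonormal basis of $\cH_{b_j}$. Define $J_j:\cH_{b_j}\to\mathbb R^N$ by
\[
J_j\big(2^{-b_j/2}Q\big)=D_j^{-1/2}\,B\big(\sqrt{D/d}\;V_0^\dagger QV_0\big),\qquad\text{and let }\ \Theta_j=J_jJ_j^* .
\]
For a readout $P_a$ in block $j$, linearity gives
\begin{equation}
z_a=J_j\big(\sqrt{D_j/2^{b_j}}\;V_j^\dagger P_aV_j\big).
\label{eq:local}
\end{equation}
Apply Eqs.~\eqref{eq:m2} and \eqref{eq:m3} to $V_0$, with $R=B$ and all $D_j$ strings of the block. Then $FF^T/k=\Theta_j$. Let $\eta=[2/(4^b-1)+3\varepsilon]^{1/4}$, which is negligible. By Markov's inequality and a union bound, with probability at least $1-2n\eta^2$,
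\begin{equation}
|\tr(\Theta_j-\Theta)|\le\eta\tr\Theta,\qquad\|\Theta_j-\Theta\|_F\le\eta\tr\Theta\qquad\text{for all }j .
\label{eq:close}
\end{equation}
Fix such a $V_0$. Let $F_j$ be the matrix whose columns are the $k_j=3b_j=O(n^{1/8})$ vectors $z_a$ of block $j$. The matrices $F_j$ are now independent.

\medskip\noindent\emph{Step 2: the barrier process.}
We visit the blocks in order and maintain a matrix
\[
K=s+Y-\ell\,\Theta\succ0 ,
\]
starting from $Y=0$ and $\ell=0$. Put $\Gamma=\Theta^{1/2}K^{-1}\Theta^{1/2}$. The potential $\tr\Gamma$ starts at $\varphi_0=\deff/s\le m\gamma/(1-\gamma)$, and it will never increase. If $u$ is real and $1+u\Gamma\succ0$, then $K+u\Theta\succ0$, and replacing $K$ by $K+u\Theta$ replaces $\Gamma$ by $\Gamma(1+u\Gamma)^{-1}$. At block $j$, with $F=F_j$ and $k=k_j$, we make two moves.

\emph{Retreat.} If $\|\Gamma\|>n^{5/8}$, lower $\ell$ by $n^{-5/8}$. This is a version of the regularity shift of Ref.~\cite{CT}. Afterwards $\|\Gamma\|\le n^{5/8}$, and the potential has dropped by at least $n^{5/8}/2$. There are thus at most $2\varphi_0n^{-5/8}$ retreats, and together they lower $\ell$ by $O(n^{-1/4})$.

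\emph{Trial.} Put
\[
\beta=\frac{1-\theta}{(1-\gamma)^{-1}+\theta},\qquad t=\frac{\beta k}m,\qquad K_1=K-t\Theta,\qquad G=K_1^{-1},\qquad\Gamma_1=\Theta^{1/2}G\Theta^{1/2}.
\]
Since $t\|\Gamma\|=O(n^{-1/4})$, we have $K_1\succ0$ and $\Gamma_1=\Gamma(1-t\Gamma)^{-1}$. Comparing eigenvalues gives
\begin{equation}
\tr\Gamma_1\le\tr\Gamma+t\tr\Gamma_1^2,\qquad
\tr\Gamma_1\le[1+O(n^{-1/4})]\varphi_0,\qquad
\|\Gamma_1\|\le2n^{5/8},\qquad\tr\Gamma_1^2=O(n^{13/8}).
\label{eq:G1}
\end{equation}
We accept the block if
\begin{equation}
\text{(i) }\|F\|_F^2\le2km,\qquad
\text{(ii) }\|F^TGF\|\le m\Big(\frac\gamma{1-\gamma}+\theta\Big),\qquad
\text{(iii) }\tr(F^TG\Theta GF)\ge(1-\theta)k\tr\Gamma_1^2 .
\end{equation}
On acceptance we add $FF^T/m$ to $Y$ and $t$ to $\ell$. Otherwise we leave both unchanged. By the Woodbury identity, the potential after an acceptance is
\[
\tr\Gamma_1-\tr\big[(m+F^TGF)^{-1}F^TG\Theta GF\big]
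\le\tr\Gamma_1-\frac{\tr(F^TG\Theta GF)}{m+\|F^TGF\|}
\le\tr\Gamma_1-t\tr\Gamma_1^2\le\tr\Gamma ,
\]
as required.

\medskip\noindent\emph{Step 3: most blocks are accepted.}
Condition on the earlier blocks, which determine $G$. We first collect some crude bounds. Condition (i) keeps $\tr Y\le2m$, and we always have $|\ell+t|\le1$. Therefore $\|K_1-s\|_F\le3m$ and $\|K_1\|\le4m$. From $s\preceq K_1+\Theta$ we get $\|G\|\le(1+\|\Gamma_1\|)/s=O(m)$. Since $G-1/s=G(s-K_1)/s$, it follows that
\[
\|G-1/s\|_F=O(m^2),\qquad\|G\Theta G\|_F=O(m^3),\qquad
\tr\Gamma_1^2\ge\frac{\|\Theta\|^2}{\|K_1\|^2}\ge\frac{s^2}{16m^2}.
\]
Combine these bounds with Eq.~\eqref{eq:close}. For the first relation below, split $G$ into $1/s$ and $G-1/s$. We obtain
\begin{equation}
\tr\Theta_jG=\tr\Gamma_1+\eta_1,\qquad
\|G^{1/2}\Theta_jG^{1/2}\|_F=\|\Gamma_1\|_F+\eta_2,\qquad
\tr\Theta_jG\Theta G=(1+\eta_3)\tr\Gamma_1^2 ,
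\label{eq:swap}
\end{equation}
where the $|\eta_i|$ are negligible.

By Eq.~\eqref{eq:local}, Lemma \ref{le:1} applies to $V_j$ with $R=X^{1/2}J_j$, for any fixed $X\succeq0$. In that case $\tau=\tr\Theta_jX$ and $\tr M^2=\|X^{1/2}\Theta_jX^{1/2}\|_F^2$. We use it three times.
\begin{itemize}
\item For $X=1$ we have $\tau\le m$. By Eq.~\eqref{eq:m2}, condition (i) fails with probability $O(1/k)$.
\item For $X=G$, Eqs.~\eqref{eq:G1} and \eqref{eq:swap} give $\tau\le m[\gamma/(1-\gamma)+\theta/2]$ and $\tr M^2=O(n^{13/8})$. By Eq.~\eqref{eq:m1}, condition (ii) fails with probability $O(k^2n^{13/8}\theta^{-2}m^{-2})=O(n^{-1/16})$.
\item For $X=G\Theta G$ we have $\tau=(1+\eta_3)\tr\Gamma_1^2$. By Eq.~\eqref{eq:m2}, condition (iii) fails with probability $O(k^{-1}\theta^{-2})=O(n^{-1/16})$.
\end{itemize}
Each block is thus rejected with probability $O(\theta^2)$. By Markov's inequality, with probability $1-O(\theta)$ the rejected blocks hold at most a fraction $\theta$ of the readouts. The final value of $\ell$ is then at least $\beta(1-\theta)-O(n^{-1/4})=1-\gamma-O(\theta)$. Since $K\succ0$ and $m^{-1}\sum_az_az_a^T\succeq Y$, Eq.~\eqref{eq:goal} follows. \qed

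\section*{III. Proof of Corollary \ref{co:1}}

We absorb $1/\sqrt N$ into $e$ as well. The lower bound is the usual two-point argument. Take $W=\pm\zeta\chi^{-1/2}(\Sigma+\lambda)^{-1}r$ and $e=-\Phi W$. Both choices are admissible and give the labels $y=0$, while $\Tr W\rho=\pm\zeta\sqrt\chi$.

For the upper bound, put $h=\Phi(\Sigma+\lambda)^{-1}r$ and $f=\lambda(\Sigma+\lambda)^{-1}r$. Then $r=\Phi^*h+f$ and $\|h\|^2+\|f\|^2/\lambda=\chi$. Let $\hat w$ be the trained weights and $\hat W=\sum_a\hat w_aU^\dagger P_aU$. The prediction error is
\[
\langle\hat W-W,r\rangle=\big[h\cdot(\Phi\hat W-y)+\langle f,\hat W\rangle\big]+\big[h\cdot e-\langle f,W\rangle\big].
\]
By Cauchy--Schwarz, the second bracket is at most $\zeta\sqrt\chi$ in modulus, and $\langle f,\hat W\rangle^2\le\alpha\|\hat w\|^2\langle f,Cf\rangle/\lambda$.

Repeat Step 1 with $B$ replaced by the functional $\langle f,\cdot\rangle$, and apply Eq.~\eqref{eq:m2} in each block. Conditionally on Eq.~\eqref{eq:close}, each $\|F_j\|_F^2/k_j$ is within $o(\|f\|^2)$ of $\|f\|^2$ in mean, uniformly in $j$. So is their weighted average, $\langle f,Cf\rangle$. Hence $\langle f,Cf\rangle\le[1+o(1)]\|f\|^2$ with probability $1-o(1)$. The first bracket is then at most $[1+o(1)]\sqrt{\chi L_U}$ in modulus. Finally, $L_U\le\kappa L_*\le\kappa\zeta^2$. \qed

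\section*{IV. Proof of Theorem \ref{th:2}(a)}

In this section the unitaries act on $q$ qubits, with $q$ large, and $d=2^q$, $D=d^2-1$. We show that Haar-random unitaries are $O(1/d)$-Gaussian. We then construct an $O(1/d)$-Gaussian ensemble of G3 circuits with $O(q)$ gates and depth $O(\log q)$. Using it for every factor of Eq.~\eqref{eq:two} gives $O(n)$ gates, depth $O(\log n)$ and $\varepsilon=O(2^{-b})$. Using Haar-random factors makes $U$ itself Haar-random.

\medskip\noindent\emph{Haar moments.}
The second moments in Eq.~\eqref{eq:crit} are exactly Gaussian, by Schur orthogonality. The Weingarten formula \cite{CS} gives the fourth moments as
\[
(D/d)^2\sum_{\pi,\pi'\in S_4}{\rm Wg}(\pi^{-1}\pi')\,\Tr_\pi(Q)\,\Tr_{\pi'^{-1}}(A).
\]
Here $\Tr_\pi$ is the product of the traces along the cycles of $\pi$. The Weingarten function equals $d^{-4}[1+O(d^{-2})]$ at the identity and is $O(d^{-5})$ elsewhere. All our operators are traceless, so only pairings and 4-cycles contribute. For these, $|\Tr_{\pi'^{-1}}(A)|\le1$, while $|\Tr_\pi(Q)|$ is at most $d^2$ for a pairing and $d$ for a 4-cycle. The three terms in which $\pi=\pi'$ is a pairing give Wick's formula up to $O(d^{-2})$. Every other term is $O(1/d)$.

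\medskip\noindent\emph{Reduction to diagonal circuits.}
Write $\mathcal M(V)=\E\,V^{\otimes4}\otimes\bar V^{\otimes4}$, and let $\mathcal M_H$ be its Haar value. We use Main Result 1 of Ref.~\cite{Nakata}: if $\Delta,\Delta',\Delta''$ are independent diagonal unitaries with independent uniform phases, then
\[
\|\mathcal M(\Delta H^{\otimes q}\Delta'H^{\otimes q}\Delta'')-\mathcal M_H\|=O(1/d).
\]
A product $V$ of five independent copies therefore has $\|\mathcal M(V)-\mathcal M_H\|=O(d^{-5})$. Since $\|g_P\|^2=D$, its moments in Eq.~\eqref{eq:crit} differ from the Haar ones by at most $D^2O(d^{-5})=O(1/d)$. (For $t=2$, fill the two remaining tensor factors with $\id/\sqrt d$.) Only $\mathcal M(\Delta)$ enters this argument, so the following lemma completes the proof.

\begin{lemma}\label{le:2}
There is a random diagonal unitary $\Delta$, made of $O(q)$ CNOT and T gates in depth $O(\log q)$ without ancillas, for which $\mathcal M(\Delta)$ is the same as for independent uniform phases.
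\end{lemma}

The use of codes, borrowed qubits and two hashing steps in the proof is as in Ref.~\cite{Du}. The passage from codes to parities of small bias goes back to Ref.~\cite{NN}.

\begin{proof}
\emph{Random parities.} Spielman \cite{Spielman} gives binary linear codes with $a$ message bits and distance $\Omega(a)$, whose encoders have $O(a)$ XOR gates and depth $O(\log a)$. Fan-in and fan-out may be taken bounded \cite{HKP}, and we count each output as a gate.

Split the register into two halves. Cut each half into a constant number of nearly equal parts, so small that the encoder of one part has no more gates than the rest of that half has qubits. Encoding all the parts gives a code for the half. Its length is of order $q$, and every nonzero codeword has at least a constant fraction $\delta>0$ of ones.

Fix an integer $\nu$ with $(1-\delta)^\nu\le1/8$. Define a random linear form $h$ on the half as a sum of $\nu$ independent terms. Each term is zero with probability $1/2$, and is otherwise a uniformly chosen bit of the codeword. If the codeword of $u\ne0$ has a fraction $\delta'\ge\delta$ of ones, then
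\begin{equation}
\E(-1)^{h(u)}=(1-\delta')^\nu\in[0,1/8].
\label{eq:bias}
\end{equation}

\emph{Their cost.} We wish to add an independent form of one half to each qubit of the other half. Treat one part at a time, and let $u$ be its content. For each gate of its encoder, borrow one qubit from the other parts of the same half. Let $E$ be the CNOT circuit that adds the inputs of each gate to its borrowed qubit, in order. It maps $(u,w)$ to $(u,M_1u+M_2w)$, where $w$ is the initial content of the borrowed qubits and $M_1u$ contains the codeword. Deleting the CNOTs controlled by $u$ gives a circuit $E_0$ that maps $(u,w)$ to $(u,M_2w)$. Let $E_1$ add the selected output wires to their targets. In the sequence $E,E_1,E^{-1},E_0,E_1,E_0^{-1}$, the contributions of $w$ cancel and the borrowed qubits are restored. This performs the required addition with $O(q)$ gates.

Each codeword bit is selected a binomial number of times, with mean $O(1)$. With probability $1-o(1)$, no bit is selected more than $\log_2q$ times, and the depth is then $O(\log q)$.

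\emph{One round.} Write a basis label as $x=(u,v)$, one entry for each half. Let $h'$ and $h$ be linear maps whose rows are independent forms as above. Apply $u\mapsto\tilde u=u+h'(v)$, and then $v\mapsto v+h(\tilde u)$. Apply $T^{j_i}$ to the $i$th qubit of the second half, with independent uniform $j_i\in\{0,\dots,7\}$. Then undo the two additions. The round multiplies $|x\rangle$ by $\exp[\mathrm i\frac\pi4\sum_ij_il_i(x)]$, where $l_i(x)\in\{0,1\}$ is the parity $v_i+h_i(\tilde u)$.

The matrix $\mathcal M(\Delta)$ is diagonal, and its entries are indexed by two 4-tuples of labels. Let $c(x)$ be the multiplicity of $x$ in the first tuple minus that in the second. If $c=0$, the entry is $1$, as it is for uniform phases. If $c\ne0$, we need the entry to vanish. The integer $\sum_xc(x)l_i(x)$ lies in $[-4,4]$, so the average over $j_i$ gives zero unless this integer is zero. Since $\sum_xc(x)=0$, it is enough that
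\[
f_i=\sum_xc(x)(-1)^{l_i(x)}\ne0
\]
for some $i$ in some round.

The support of $c$ has at most 8 points. Two of them with equal $v$ have different $\tilde u$. By Eq.~\eqref{eq:bias}, two of them with different $v$ have equal $\tilde u$ with probability at most $(9/16)^{\lfloor q/2\rfloor}$. Condition on an $h'$ for which all the $\tilde u$ are distinct. The $f_i$ are then independent, and Eq.~\eqref{eq:bias} gives
\[
\E f_i^2\ge\sum_xc(x)^2-\frac18\sum_{x\ne x'}|c(x)c(x')|\ge\frac18\sum_xc(x)^2 .
\]
Since $f_i^2\le8\sum_xc(x)^2$ always, $f_i\neq0$ with probability at least $1/64$. So all the $f_i$ of one round vanish with probability at most
\[
28\,(9/16)^{\lfloor q/2\rfloor}+(63/64)^{\lfloor q/2\rfloor}\le2^{-q/100}.
\]

Take 900 independent rounds. There are $2^{8q}$ pairs of tuples, so with probability at least $1-2^{-q}$ every $c\ne0$ is detected. With probability $1-o(1)$ the depth bound holds as well. Fix one such choice of all the maps $h,h'$, and keep only the exponents $j_i$ random.
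\end{proof}

\noindent\emph{Shot noise.}
Measure all qubits in the $X$, $Y$ and $Z$ bases, $N_{\rm sh}$ times each. The estimated features of a state have covariance $\Lambda/N_{\rm sh}$. Here $\Lambda_{aa'}=\Tr(P_aP_{a'}U\rho U^\dagger)-x_ax_{a'}$ within one setting, and $\Lambda_{aa'}=0$ between settings. The expected squared error is the noiseless one plus $w^T\bar\Lambda w/N_{\rm sh}$, where $\bar\Lambda$ is the average over the training set.

For both ensembles above, $U$ inherits from $V_0$ the bound $\|\mathcal M(U)-\mathcal M_H\|=O(2^{-5n})$. Every nonidentity Pauli string thus has an expectation value of mean square $O(2^{-n})$, and $\E\|\bar\Lambda-1\|=O(m^22^{-n/2})$. With probability $1-o(1)$, the added term is therefore $[1+o(1)]\|w\|^2/N_{\rm sh}$ for all $w$.

\section*{V. Proof of Theorem \ref{th:1}(b)}

Draw $N=\lfloor\gamma^2m\rfloor$ independent Haar-random pure states, and choose $\alpha$ so that $\lambda=N^{-2}$. Then $\deff\le N\le\gamma^2m$. The entries of $N\Phi\Phi^*-1$ have mean modulus at most $2/d$, so $\|N\Phi\Phi^*-1\|\to0$ in probability.

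Next, $N\Phi C\Phi^*$ has entries $\xi_i\cdot\xi_{i'}/m$, where $\xi_i=(\langle g_a,r_i\rangle)_a\in\mathbb R^m$. For each $U$, the $\xi_i$ are independent. Each is distributed as $(\langle g_{P_a},A\rangle)_a$ for a Haar-random $V$, with $A=|0\rangle\langle0|-\id/d$ and $\|A\|^2=1-1/d$. By the Haar moments of Sec.~IV, $\E\,\xi\xi^T=(1-1/d)\id$, and for every symmetric $M$ with $\|M\|\le1$,
\[
{\rm Var}(\xi^TM\xi)\le2m+O(m^4/d)=o(m^2).
\]

We use Theorem 1.1 of Ref.~\cite{BaiZhou} in the following form. Take $N$ independent isotropic vectors in $\mathbb R^m$ whose bounded quadratic forms have variance $o(m^2)$, and let $N/m\to\gamma^2$. Then the eigenvalue distribution of their Gram matrix, divided by $m$, converges to the Marchenko--Pastur law with support $[(1-\gamma)^2,(1+\gamma)^2]$.

Hence $\lambda_{\min}(N\Phi C\Phi^*)\le(1-\gamma)^2+o(1)$ with probability $1-o(1)$. Inserting the corresponding eigenvector in Eq.~\eqref{eq:kappa}, and using $N\lambda\to0$, gives $1/\kappa\le(1-\gamma)^2+o(1)$. This probability is over the states and $U$ jointly. By averaging, some fixed training set achieves it over $U$ alone. \qed

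\section*{VI. Proofs of Theorem \ref{th:2}(b) and Proposition \ref{pr:1}}

For a Pauli string $Q\ne\id$, consider the two training states $(\id\pm Q)/d$. The only nonzero eigenvalue of $\Phi\Phi^*$ is $1/d$, so $\deff<1$. Equation \eqref{eq:kappa} gives
\begin{equation}
\kappa\ge\frac{1+d\lambda}{c_Q+d\lambda},\qquad c_Q=\frac{D}{md^2}\sum_a\big[\Tr(P_aUQU^\dagger)\big]^2 .
\label{eq:pair}
\end{equation}
We say that $U$ \emph{sees} $Q$ if $c_Q\ne0$. If it does not, then $\kappa\ge1+1/(d\lambda)$, which diverges as $\alpha\to0$. If each $U^\dagger P_aU$ is a combination of at most $S$ Pauli strings, then $U$ sees at most $mS$ strings.

\medskip\noindent\emph{Theorem \ref{th:2}(b).}
Taking $\alpha$ small shows that every $Q$ must be seen with probability at least $1/2$. Some circuit of the ensemble therefore has $S\ge D/(2m)\ge4^n/(8n)$. CNOT and H gates preserve the number of strings, and a T gate at most doubles it. So a circuit with $t$ T gates has $S\le2^t$, which gives $t\ge2n-\log_2n-3$. In depth $t'$, each evolved readout acts on at most $2^{t'}$ qubits. So $S\le4^{2^{t'}}$, which gives $2^{t'}\ge n-\frac12\log_2(8n)$. \qed

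\medskip\noindent\emph{Proposition \ref{pr:1}(a).}
A Clifford circuit has $S=1$, so some $Q$ is seen with probability at most $m/D$. Matchgate and diagonal circuits commute with $Q=Z^{\otimes n}$. The Hamiltonian $\sum J_{ij}Z_iZ_j+\sum h_iX_i$ commutes with $Q=X^{\otimes n}$. In these cases $\Tr(P_aUQU^\dagger)=\Tr P_aQ=0$ for all $a$. \qed

\medskip\noindent\emph{Proposition \ref{pr:1}(b).}
Fix $Q$, let $V$ be Haar-random, and put $M=VQV^\dagger$. We take $U=\Pi V$, where $\Pi$ is a signed permutation of the computational basis that depends on $V$. Then $U$ and $V$ have the same Lorenz curve for every input.

For a fixed unit vector $\psi$, L\'evy's lemma \cite{Ledoux} gives $\Pr(|\langle\psi|M|\psi\rangle|>u)\le2e^{-c'du^2}$, with an absolute constant $c'>0$. By polarization and a union bound, with probability $1-o(1)$ all entries of $M$ have modulus at most $\mu=O(\sqrt{n/d})$.

First we choose the permutation. Sort the diagonal entries of $M$, group them into consecutive pairs, and send each pair to a bit string and its complement. Call the permuted matrix $M'$. Each $\Tr Z_iM'$ is a signed sum of the gaps within the pairs. These gaps are disjoint, so $|\Tr Z_iM'|\le2\mu$.

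Next we choose the signs, which leave the diagonal unchanged. Give the sign $+1$ to the strings of odd parity and a sign $\omega_x$ to each string $x$ of even parity. The operators $X_i$ and $Y_i$ connect strings of opposite parity. Their $2n$ traces against $\Pi M\Pi^\dagger$ are therefore linear forms in $\omega$, with coefficients of modulus at most $2\mu$. Following the rounding argument of Ref.~\cite{BF}, take a vertex of the polytope of all $\omega\in[-1,1]^{d/2}$ on which these forms vanish. At most $2n$ of its coordinates differ from $\pm1$. Rounding them to the nearest sign leaves each form at most $4n\mu$ in modulus.

Thus $c_Q\le16n^2\mu^2=O(n^3/d)$. Choosing $\alpha$ so that $\lambda=d^{-2}$, Eq.~\eqref{eq:pair} gives $\kappa=\Omega(d/n^3)$. \qed

\end{document}
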